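\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ttt}{\mathbf{t}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\udimm}{\overline{dim}_M}
\DeclareMathOperator{\dimh}{dim_H}

\begin{document}

\title{Level sets of prevalent H\"older functions: a short proof}
\author{Claude}
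\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give an elementary proof of a theorem of Anttila, B\'ar\'any, and K\"aenm\"aki: no level set of a prevalent $\alpha$-H\"older function on $[0,1]$ has upper Minkowski dimension greater than $1-\alpha$, and the levels at which the Hausdorff dimension equals $1-\alpha$ form a set of positive Lebesgue measure. Both claims are derived from one estimate for a random series of tent functions. The proof covers all $0<\alpha<1$, whereas the first claim was originally obtained for $\alpha<\frac12$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In time $r$, an $\alpha$-H\"older function moves by at most a constant multiple of $r^\alpha$. If its values are spread evenly, then it spends a total time of about $r^\alpha$ within this distance of a given level, and so the level set should meet about $r^{\alpha-1}$ intervals of length $r$. This note gives a short proof that the resulting exponent $1-\alpha$ is correct for typical functions. We work in the Banach space $C^\alpha([0,1])$, $0<\alpha<1$, of functions $f\colon[0,1]\to\R$ with finite norm
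\begin{equation*}
  \|f\|_\alpha=\sup_x|f(x)|+\sup_{x\ne z}\frac{|f(x)-f(z)|}{|x-z|^\alpha},
\end{equation*}
and typicality is meant in the following sense.

\begin{definition}\label{def:prevalent}
  A Borel subset $B$ of a Banach space $X$ is \emph{shy} if some Borel measure $\nu$ on $X$ gives positive and finite mass to a compact set and satisfies $\nu(x+B)=0$ for every $x\in X$. A set is \emph{prevalent} if its complement is contained in a shy Borel set.
\end{definition}

Clausel and Nicolay \cite{ClauselNicolay} showed that the graph of a prevalent $f\in C^\alpha([0,1])$ has Hausdorff dimension $2-\alpha$. Balka, Darji, and Elekes \cite{BDE} studied the level sets of prevalent continuous functions and asked what happens in the H\"older class. This led to the following result \cite[Theorem 1.6]{ABK}, in which $\LL^1$ is the Lebesgue measure and $\dimh$ and $\udimm$ are the Hausdorff and upper Minkowski dimensions.

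\begin{theorem}[Anttila--B\'ar\'any--K\"aenm\"aki]\label{thm:abk}
  Let $0<\alpha<1$. For a prevalent $f\in C^\alpha([0,1])$, the equality $\dimh(f^{-1}(\{y\}))=1-\alpha$ holds on a set of levels $y$ of positive Lebesgue measure. If $\alpha<\frac12$, then also $\udimm(f^{-1}(\{y\}))\le1-\alpha$ for every $y\in\R$.
\end{theorem}

The proof in \cite{ABK} perturbs $f$ by the coordinates of a bi-H\"older map supplied by Assouad's embedding theorem. The Minkowski bound comes from a Fourier estimate and the Sobolev embedding, together with Solecki's theorem on co-analytic sets. The Hausdorff dimension is found by a separate argument, which uses energies on the graph, Marstrand's projection and slicing theorems, Rohlin's disintegration, and an average over the direction of the slices. Buczolich, K\"aenm\"aki, and Maga \cite{BKM} proved the analogue of Theorem~\ref{thm:abk} for Weierstrass functions. They also streamlined the second argument: by working directly with the \emph{occupation measure}
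\begin{equation*}
  \mu_f(Z)=\LL^1(f^{-1}(Z)),
\end{equation*}
they avoid the average over directions and determine the dimension at $\mu_f$-almost every level. Their approach retains the bi-H\"older embedding, the two separate arguments, and the condition $\alpha<\frac12$.

We prove the following statement, which contains Theorem~\ref{thm:abk}, using only basic measure theory and none of the tools just listed.

\begin{theorem}[Main Theorem]\label{thm:main}
  For every $0<\alpha<1$, a prevalent $f\in C^\alpha([0,1])$ has the following properties:
  \begin{enumerate}
    \item\label{it:main1} $\udimm(f^{-1}(\{y\}))\le1-\alpha$ for every $y\in\R$;
    \item\label{it:main2} the set $Y=\{y\in f([0,1]):\dimh(f^{-1}(\{y\}))=1-\alpha\}$ satisfies $\LL^1(Y)>0$ and $\mu_f(Y)=1$.
  \end{enumerate}
\end{theorem}

The idea is to add to $f$ a series of tent functions with independent coefficients. Given points $x_1<\dots<x_k$, each $x_i$ lies under a tent that vanishes at all the earlier points. Integrating out the coefficients of these tents one by one bounds the probability that all $k$ values fall in a given interval (Lemma~\ref{lemma:key}). Large $k$ gives claim \eqref{it:main1}, and with it the upper bound in claim \eqref{it:main2}. The case $k=2$ gives the lower bound by the Cauchy--Schwarz inequality, with no need to construct measures on the level sets (Proposition~\ref{prop:content}).

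Several of the ideas are borrowed. Lemma~\ref{lemma:key} is an elementary form of Berman's local nondeterminism \cite{Berman}, and it is classical to study level sets of random functions through moments of occupation measures and through energies; see \cite{GemanHorowitz,Kahane}. Prevalence in H\"older spaces has been established with random wavelet series in \cite{ClauselNicolay} and with locally nondeterministic Gaussian processes by Galeati and Gubinelli \cite{GaleatiGubinelli}. The packing argument in \S\ref{sec:upper} is that of \cite[Lemma 3.1]{ABK}. We know of no earlier statement of claim \eqref{it:main1} for $\alpha\ge\frac12$, but the authors of \cite{ABK} already suggested that methods for fractional Brownian motion might reach this range.

\section{Preliminaries}

Fix $0<\alpha<1$. We write $|J|$ for the length of an interval $J$ and, for $n\ge1$, we let $\DD_n$ be the partition of $\R$ into the intervals $[j2^{-n},(j+1)2^{-n})$, $j\in\mathbb{Z}$. If $N_r(A)$ is the largest number of disjoint balls of radius $r$ centred in $A\subset[0,1]$, then $\udimm(A)=\limsup_{r\downarrow0}\log N_r(A)/\log(1/r)$. The empty set is given dimension zero.

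\subsection{Potential theory}
The \emph{Hausdorff content} $\HH^s_\infty(A)$ of $A\subset[0,1]$ is the infimum of $\sum_i|U_i|^s$ over all countable covers of $A$ by open intervals $U_i$. It is at most $1$, it is positive for $0<s<\dimh(A)$, and it vanishes for $s>\dimh(A)$. For a Borel set $A\subset[0,1]$ and $0<s<1$, we define the \emph{energy}
\begin{equation*}
  I_s(A)=\int_A\int_A|x-z|^{-s}\dd x\dd z<\infty.
\end{equation*}
The next lemma and its proof are standard; compare \cite[Theorem 4.27]{MortersPeres}.

\begin{lemma}\label{lemma:energy}
  If $A\subset[0,1]$ is a Borel set and $0<s<1$, then $\LL^1(A)^2\le\HH^s_\infty(A)\,I_s(A)$.
\end{lemma}

\begin{proof}
  Given a cover of $A$ by open intervals $U_i$, split $A$ into disjoint Borel sets $A_i\subset U_i$. Then $\LL^1(A_i)^2\le|U_i|^sI_s(A_i)$ and $\sum_iI_s(A_i)\le I_s(A)$. By the Cauchy--Schwarz inequality,
  \begin{equation*}
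    \LL^1(A)^2\le\Bigl(\sum_i|U_i|^{s/2}I_s(A_i)^{1/2}\Bigr)^2\le I_s(A)\sum_i|U_i|^s.\qedhere
  \end{equation*}
\end{proof}

\subsection{Measurability}
For $f\in C^\alpha([0,1])$, an integer $k\ge2$, and $0<s<1$, put
\begin{equation*}
  M_k(f)=\sum_{n\ge1}2^{(k-2)n}\sum_{J\in\DD_n}\mu_f(J)^k,
  \qquad
  Q_s(f)=\liminf_{n\to\infty}\,2^n\sum_{J\in\DD_n}I_s(f^{-1}(J)).
\end{equation*}
Let $S=\mathbb{Q}\cap(0,1-\alpha)$ and
\begin{equation*}
  \GG=\{f\in C^\alpha([0,1]): M_k(f)<\infty\text{ for all }k\ge2\text{ and }Q_s(f)<\infty\text{ for all }s\in S\}.
\end{equation*}
This is a Borel set. Indeed, the map $(f,x)\mapsto f(x)$ is continuous and, since $[0,1]$ has a countable base, measurable for the product of the Borel $\sigma$-algebras. By Fubini's theorem, $\mu_f(J)$ and $I_s(f^{-1}(J))$ are Borel functions of $f$, and hence so are $M_k$ and $Q_s$.

\section{Proof of the main result}\label{sec:proof}

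We first show that $\GG$ is prevalent, and then that every $f\in\GG$ has the two properties in Theorem~\ref{thm:main}. Let $\Lambda(x)=\max\{0,1-|x|\}$ and define tent functions on $[0,1]$ by
\begin{equation*}
  \varphi_{n,j}(x)=n^{-2}2^{-\alpha n}\Lambda(2^nx-j),\qquad n\ge1,\quad 0\le j\le2^n.
\end{equation*}
Let $\Omega$ be the compact product space of all families $\ttt=(t_{n,j})$ with entries in $[0,1]$. Let $\PP$ be the product of the Lebesgue measures on $\Omega$, and $\EE$ the corresponding expectation. Put
\begin{equation*}
  \Phi(\ttt)=\sum_{n\ge1}\sum_{j=0}^{2^n}t_{n,j}\varphi_{n,j}.
\end{equation*}
The function $\sum_jt_{n,j}\Lambda(2^nx-j)$ interpolates linearly between the values $t_{n,j}$ at the points $j2^{-n}$. It therefore takes values in $[0,1]$, and its values at $x$ and $z$ differ by at most $\min\{1,2^n|x-z|\}\le2^{\alpha n}|x-z|^\alpha$. Thus the $n$th inner sum in $\Phi(\ttt)$ has norm at most $2n^{-2}$. The series converges in norm uniformly in $\ttt$, and so $\Phi\colon\Omega\to C^\alpha([0,1])$ is continuous.

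For $f\in C^\alpha([0,1])$, write $f_\ttt=f+\Phi(\ttt)$. The following estimate is the heart of the proof.

\begin{lemma}\label{lemma:key}
  For every $\alpha<\beta<1$ there is $c>0$ such that, for all $f\in C^\alpha([0,1])$, all intervals $J$, and all $0=x_0<x_1<\dots<x_k\le1$,
  \begin{equation*}
    \PP\bigl(f_\ttt(x_1),\dots,f_\ttt(x_k)\in J\bigr)\le\prod_{i=1}^k\frac{|J|}{c(x_i-x_{i-1})^\beta}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $c=\frac18\inf_{n\ge1}n^{-2}2^{(\beta-\alpha)n}>0$. For each $i\in\{1,\dots,k\}$, choose $n\ge1$ with $2^{1-n}\le x_i-x_{i-1}<2^{2-n}$, choose $j$ with $|2^nx_i-j|\le\frac12$, and put $\psi_i=\varphi_{n,j}$. Then
  \begin{equation*}
    \psi_i(x_i)\ge\tfrac12n^{-2}2^{-\alpha n}\ge c(x_i-x_{i-1})^\beta
    \qquad\text{and}\qquad
    \psi_i=0\ \text{ on }[0,x_{i-1}],
  \end{equation*}
  the latter because $2^nx_{i-1}-j\le\frac12-2$. In particular, the tents $\psi_1,\dots,\psi_k$ are distinct. Call their coefficients $u_1,\dots,u_k$ and fix all the other coordinates of $\ttt$. Then
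  \begin{equation*}
    f_\ttt(x_i)=a_i+u_1\psi_1(x_i)+\dots+u_i\psi_i(x_i),
  \end{equation*}
  where $a_i$ does not depend on $u_1,\dots,u_k$. Given $u_1,\dots,u_{i-1}$, the condition $f_\ttt(x_i)\in J$ confines $u_i$ to an interval of length $|J|/\psi_i(x_i)$. Integrating over $u_k,u_{k-1},\dots,u_1$ in this order, and then over the other coordinates, gives the claim.
\end{proof}

\begin{proposition}\label{prop:prevalent}
  The set $\GG$ is prevalent.
\end{proposition}

\begin{proof}
  Fix $f\in C^\alpha([0,1])$, $k\ge2$, and $s\in S$, and choose $\alpha<\beta<1-s$. We apply Fubini's theorem and Lemma~\ref{lemma:key}, taking the gaps $x_i-x_{i-1}\in(0,1)$ as variables of integration. For every bounded interval $J$ this gives
  \begin{align*}
    \EE\bigl[\mu_{f_\ttt}(J)^k\bigr]
    &=k!\int_{0<x_1<\dots<x_k<1}\PP\bigl(f_\ttt(x_1),\dots,f_\ttt(x_k)\in J\bigr)\dd x
    \le\frac{k!\,|J|^k}{c^k(1-\beta)^k},\\
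    \EE\bigl[I_s(f_\ttt^{-1}(J))\bigr]
    &=2\int_{0<x_1<x_2<1}\frac{\PP\bigl(f_\ttt(x_1),f_\ttt(x_2)\in J\bigr)}{(x_2-x_1)^s}\dd x
    \le\frac{2|J|^2}{c^2(1-\beta)(1-\beta-s)}.
  \end{align*}
  All the functions $f_\ttt$ take values in one bounded interval, which meets $O(2^n)$ members of $\DD_n$. Summing over these, and using Fatou's lemma for $Q_s$, we find a constant $C$ such that
  \begin{equation*}
    \EE[M_k(f_\ttt)]\le C\sum_{n\ge1}2^{(k-2)n}\,2^n\,2^{-kn}=C,
    \qquad
    \EE[Q_s(f_\ttt)]\le C\liminf_{n\to\infty}2^n\,2^n\,2^{-2n}=C.
  \end{equation*}
  There are countably many $k$ and $s$, so $f_\ttt\in\GG$ almost surely. Let $B$ be the complement of $\GG$ and $\nu$ the image of $\PP$ under $\Phi$. We have shown that $\nu(-f+B)=0$ for every $f$. Since $\nu$ gives mass $1$ to the compact set $\Phi(\Omega)$, the Borel set $B$ is shy.
\end{proof}

\subsection{Proof of Theorem \ref*{thm:main}(\ref*{it:main1})}\label{sec:upper}
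Let $f\in\GG$, $y\in\R$, and $k\ge2$. By the definition of $M_k$,
\begin{equation*}
  \mu_f(J)\le M_k(f)^{1/k}|J|^{1-2/k}\qquad\text{for all }J\in\DD_n,\ n\ge1.
\end{equation*}
Fix $H>\|f\|_\alpha$ and, for small $r>0$, choose $n\ge1$ with $Hr^\alpha\le2^{-n}<2Hr^\alpha$. A ball of radius $r$ centred in $f^{-1}(\{y\})$ meets $[0,1]$ in a set of measure at least $r$. The function $f$ maps this set into $[y-2^{-n},y+2^{-n}]$, which is covered by three members of $\DD_n$. Hence
\begin{equation*}
  rN_r(f^{-1}(\{y\}))\le3M_k(f)^{1/k}(2Hr^\alpha)^{1-2/k}.
\end{equation*}
It follows that $\udimm(f^{-1}(\{y\}))\le1-\alpha+2\alpha/k$, and we let $k\to\infty$.\qed

\subsection{Proof of Theorem \ref*{thm:main}(\ref*{it:main2})}
The following inequality yields both the lower bound on the dimension and the positivity of the Lebesgue measure.

\begin{proposition}\label{prop:content}
  Let $f\in C^\alpha([0,1])$ and $0<s<1$, and suppose that $Q_s(f)<\infty$. Then $h_s(y)=\HH^s_\infty(f^{-1}(\{y\}))$ is a Borel function, and every Borel set $Z\subset\R$ satisfies
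  \begin{equation}\label{eq:content}
    \mu_f(Z)^2\le Q_s(f)\int_Zh_s(y)\dd y.
  \end{equation}
\end{proposition}

\begin{proof}
  Let $J_n(y)$ be the member of $\DD_n$ containing $y$, and put $g_n(y)=\HH^s_\infty(f^{-1}(J_n(y)))$. These step functions decrease with $n$ and satisfy $h_s\le g_n\le1$. If an open set $U$ contains $f^{-1}(\{y\})$, then the compact set $f([0,1]\setminus U)$ misses $y$, and hence misses $J_n(y)$ for large $n$. Thus every open cover of $f^{-1}(\{y\})$ also covers $f^{-1}(J_n(y))$ for large $n$. Therefore $g_n\downarrow h_s$, and $h_s$ is Borel.

  By the inner regularity of $\mu_f$, it suffices to prove \eqref{eq:content} for compact $Z$. Let $Z_n$ be the union of the intervals $J\in\DD_n$ that meet $Z$, so that $Z_n\downarrow Z$. Lemma~\ref{lemma:energy} and the Cauchy--Schwarz inequality give
  \begin{align*}
    \mu_f(Z)^2
    &\le\Bigl(\sum_{J\in\DD_n,\,J\subset Z_n}\HH^s_\infty(f^{-1}(J))^{1/2}\,I_s(f^{-1}(J))^{1/2}\Bigr)^2\\
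    &\le\Bigl(\int_{Z_n}g_n(y)\dd y\Bigr)\Bigl(2^n\sum_{J\in\DD_n}I_s(f^{-1}(J))\Bigr).
  \end{align*}
  The first factor tends to $\int_Zh_s(y)\dd y$ by dominated convergence, and the second has lower limit $Q_s(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{it:main2}]
  Let $f\in\GG$. By \S\ref{sec:upper} and the inequality $\dimh\le\udimm$, no level set of $f$ has Hausdorff dimension above $1-\alpha$. Therefore
  \begin{equation*}
    Y=\{y\in\R:\dimh(f^{-1}(\{y\}))\ge1-\alpha\}=\bigcap_{s\in S}\{y\in\R:h_s(y)>0\},
  \end{equation*}
  which is a Borel set. For each $s\in S$, inequality \eqref{eq:content} with $Z=\{y:h_s(y)=0\}$ shows that $\mu_f(Z)=0$. Hence $\mu_f(Y)=1$. Now take any $s\in S$ and $Z=Y$ in \eqref{eq:content}. Since $h_s\le1$, we get $1\le Q_s(f)\LL^1(Y)$, and so $\LL^1(Y)>0$.
\end{proof}

\section{Discussion and an open question}

The threshold $\alpha=\frac12$ in \cite{ABK} arises because all levels are controlled there through a second moment. This needs the integrability of $|x-z|^{-\alpha p}$ for some $p>2$. Lemma~\ref{lemma:key} gives moments of every order, and each of them needs only the integrability of $|x-z|^{-\beta}$ for some $\beta>\alpha$.

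On the other hand, the estimate for $k$ points uses $k$ independent coefficients, and our measure $\nu$ is not carried by a finite-dimensional subspace. Definition~\ref{def:prevalent} and Theorem~\ref{thm:abk} do not ask for this, but the proof in \cite{ABK} does give the additional information that the Lebesgue measure on such a subspace can serve as $\nu$. Our argument also does not recover the results of \cite{BKM} on Weierstrass functions, where the scales cannot be perturbed independently. This suggests the following question.

\begin{question}
  For $\frac12\le\alpha<1$, can the prevalence in Theorem~\ref{thm:main}\eqref{it:main1} be witnessed by the Lebesgue measure on a finite-dimensional subspace of $C^\alpha([0,1])$?
\end{question}

\end{document}
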